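\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ruleenv}{Reduction Rule}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}
\DeclareMathOperator{\dist}{dist}
\setlist{itemsep=2pt,topsep=4pt}

\title{Planar Directed Feedback Vertex Set Has a\\ Near-Quadratic Kernel but No Linear Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheng and Xiao recently proved that \textsc{Directed Feedback Vertex Set} on planar digraphs has a kernel with $O(k^{66}\log^2k)$ vertices and arcs, where $k$ is the deletion budget. We lower this bound to $O(k^2\log^2k)$. We also show that, unlike the undirected problem, it has no linear kernel: unless $\collapse$, it cannot be compressed to $O(k^{4/3-\varepsilon})$ bits. Finally, we give a kernel with $O(k^5)$ vertices and arcs that does not increase the budget, answering a question of Lokshtanov, Saurabh, and Xue. The upper bounds have three stages. An exchange rule reduces the number of directed faces to $O(k)$. A splitting-off argument shows that the answer depends only on the distances between $O(k)$ terminals in the dual. These distances are then realized by a planar instance. The lower bound stores $\ell^4$ bits in a planar grid and lets $O(\ell^3)$ formulas address any one of them.
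\end{abstract}

\section{Introduction}

We study preprocessing for the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textsc{Planar Directed Feedback Vertex Set} (PDFVS)\par\smallskip
\textbf{Input.} A planar digraph $D$ and an integer $k\ge0$.\par
\textbf{Parameter.} $k$.\par
\textbf{Question.} Can $D$ be made acyclic by deleting at most $k$ vertices?
\end{minipage}}
\medskip

Without the planarity assumption, the problem (DFVS) is fixed-parameter tractable~\cite{Chen}, and its kernelization complexity was open for many years. Sheng and Xiao~\cite{SX} gave the first polynomial kernel for the planar case. It has $O(k^{66}\log^2k)$ vertices and arcs, which is the best bound we are aware of. General DFVS has since been shown to have no polynomial kernel unless $\collapse$~\cite{KK,Kundu}. Our first result reduces the planar exponent from $66$ to $2$.

\begin{theorem}\label{thm:main}
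PDFVS has a deterministic kernel whose number of vertices, number of arcs, and output parameter are all $O(k^2\log^2k)$.
\end{theorem}

The natural goal is a linear kernel, as is known for undirected planar feedback vertex set and many other planar problems~\cite{BP,Meta}. Our second result rules this out.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless $\collapse$, PDFVS has no compression to $O(k^{4/3-\varepsilon})$ bits, and hence no kernel with $O(k^{4/3-\varepsilon})$ vertices.
\end{theorem}

The optimal exponent therefore lies between $4/3$ and $2$. We do not determine it.

Both Theorem~\ref{thm:main} and the kernel of~\cite{SX} may increase the parameter. Lokshtanov, Saurabh, and Xue~\cite[Section~6]{LSX} asked whether a polynomial kernel can avoid this. It can.

\begin{theorem}\label{thm:proper}
PDFVS has a deterministic kernel with $O(k^5)$ vertices and arcs and output parameter $k'\le k$.
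\end{theorem}

\subsection{Related Work}

\paragraph{Planar feedback sets.}
Undirected planar feedback vertex set has a kernel with $13k$ vertices~\cite{BK}. PDFVS has constant-factor approximations~\cite{GW,BY} and single-exponential algorithms~\cite{LSX}. Its arc version is governed by the Lucchesi--Younger theorem~\cite{LY}. Bai, Cao, and Xiao~\cite{BCX} used vertex splitting to transfer this to vertices whose incoming arcs are consecutive.

\paragraph{The earlier kernel.}
We build on the framework of~\cite{SX}. From there we take the elementary reductions, the distinction between ordinary and special vertices, the Euler count, the dual formulation with its distance function, and the return through planar formulas. That paper retains $O(k^3)$ dual vertices and merges the others into $O(k^{16})$ classes. We retain $O(k)$ and discard all the others.

\paragraph{Lower bounds.}
Polynomial lower bounds on kernel size are usually proved by composition~\cite{DvM,BJK}. We use instead a nondeterministic version of the theorem that membership comparable sets have small circuits~\cite{ABG,Ogihara}. Storing bits as shortcuts in a weighted grid is an idea from lower bounds for planar distance labels and metric compression~\cite{GPPR,AGMW}. The proportions of our grid are those of Elekes's extremal point--line configuration~\cite{Elekes}.

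\subsection{Technical Overview}

\paragraph{1. Reducing the original graph.}
Every directed face contains a vertex of an approximate solution $X$. We assign each face to vertices of $X$ by following dual arcs. If the directed faces at $x\in X$ are expensive to hit without $x$, compared with the number of vertices of $X$ assigned nearby, then $x$ can be deleted. When this rule is exhausted, $O(k)$ directed faces remain (Section~\ref{sec:primal}).

\paragraph{2. Keeping only terminal distances.}
In the dual, we must buy strong connectivity. Every dual vertex can be reached from a terminal, and can reach one, at no cost. This lets us split off all nonterminals, leaving an $O(k)\times O(k)$ table of distances (Section~\ref{sec:terminal}).

\paragraph{3. Returning to vertex deletion.}
A solution can be verified on a grid with one cell per table entry, which proves Theorem~\ref{thm:main} (Section~\ref{sec:return}). To keep the budget, we instead delete the arcs that the table does not need, cut the graph into rectangles, and shrink each rectangle using Postnikov's theory of planar networks~\cite{Postnikov} (Section~\ref{sec:proper}).

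\paragraph{4. The lower bound.}
We build instances from a table of $\Omega(\ell^4)$ bits and $O(\ell^3)$ formulas. For each table entry there is a satisfiability pattern under which the answer equals that entry. A small compression must confuse two tables, and this certifies that one particular pattern is not the true one (Section~\ref{sec:lower}).

\section{Preliminaries}

A \emph{solution} of a digraph $D$ is a vertex set $S$, of any size, such that $D-S$ is acyclic. We write $\tau(D)$ for the minimum size of a solution. A \emph{compression} is a polynomial-time algorithm that maps $(D,k)$ to a string which belongs to some fixed language exactly when $\tau(D)\le k$. A \emph{kernel} outputs an equivalent instance of PDFVS.

\subsection{Plane Embeddings and Duality}

We draw graphs on the sphere. An angle between consecutive arcs at a vertex is \emph{switching} if one arc enters the vertex and the other leaves it. Let $\sigma(v)$ be the number of switching angles at a vertex $v$, and $\sigma(f)$ the number of nonswitching angles in a face $f$. Thus $\sigma(f)$ counts the changes of direction along the boundary of $f$. There are twice as many angles as arcs. So for a plane digraph with $c$ components and no isolated vertex, Euler's formula gives
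\begin{equation}\label{eq:euler}
\sum_v\Bigl(1-\frac{\sigma(v)}2\Bigr)+\sum_f\Bigl(1-\frac{\sigma(f)}2\Bigr)=1+c .
\end{equation}

The \emph{dual} $H$ of a connected plane digraph $D$ has the faces of $D$ as vertices. For each arc of $D$ it has an arc from the face on the right to the face on the left. Duality exchanges the two counts $\sigma$, and it exchanges directed cycles with minimal directed cuts.

Suppose that $D$ is strongly connected and has an arc. Then $H$ is acyclic and $\sigma(v)\ge2$ for all $v$. A vertex is \emph{ordinary} if $\sigma(v)=2$ and \emph{special} otherwise. A face is \emph{directed} if $\sigma(f)=0$. The directed faces are the sources and sinks of $H$, and every solution meets the boundary of each of them. If there are $F_D$ directed faces, then~\eqref{eq:euler} and the inequality $\sigma\le4(\sigma/2-1)$ for $\sigma\ge4$ give
\begin{equation}\label{eq:count}
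\sum_{v:\,\sigma(v)>2}\sigma(v)+\sum_{f:\,\sigma(f)>2}\sigma(f)\le4F_D .
\end{equation}

For a vertex set $S$, obtain $H_S$ from $H$ by adding a \emph{hub} $v$ for each $v\in S$, with arcs to and from every face incident with $v$. For an arc set $E$ of $D$, obtain $H_S^E$ by also adding the reverse of the dual of each arc of $E$. The following is a form of~\cite[Lemma~4.1]{SX}.

\begin{lemma}\label{lem:dual}
$D-E-S$ is acyclic if and only if $H_S^E$ is strongly connected.
\end{lemma}
\begin{proof}
A plane digraph is acyclic exactly when its dual is strongly connected, and deleting an arc contracts its dual. The additions to $H$ have the same effect on strong connectivity as contracting the duals of the arcs in $E$ and of the arcs incident with $S$.
\end{proof}

\subsection{From Formulas to Digraphs}

We use Lichtenstein's reductions~\cite{Lichtenstein} in the following form.

\begin{lemma}\label{lem:formula}
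Let $\Phi$ be a $3$-CNF formula with $\mu$ literal occurrences, given with a drawing of its incidence graph that has $c$ crossings. In polynomial time we can compute a planar digraph $K$ with $O(\mu+c)$ vertices and arcs, an integer $\kappa=O(\mu+c)$, and a vertex $t_u$ for each variable $u$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\tau(K)\ge\kappa$, with equality if and only if $\Phi$ is satisfiable;
\item some solution of size $\kappa$ contains $t_u$ if and only if some satisfying assignment makes $u$ true.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each crossing by the constant-size crossover formula of~\cite{Lichtenstein}. The result is planar, has size $O(\mu+c)$, and its satisfying assignments restrict to exactly those of $\Phi$.

Replace a variable with $d$ occurrences by a cycle of $d$ true and $d$ false vertices in alternation, or by an edge if $d=1$. Assign consecutive true--false pairs to the occurrences in their cyclic order. Replace a clause with $j\le3$ literals by a $j$-clique, and join each clique vertex to the vertex of the appropriate sign in its pair. This graph is planar. A vertex cover needs $d$ vertices from each cycle and $j-1$ from each clique. Let $\kappa$ be the total. A cover of size $\kappa$ takes all true or all false vertices of each cycle, and such a choice extends to a cover of size $\kappa$ exactly when it satisfies every clause. Let $t_u$ be a true vertex of $u$. Finally, replace each edge by two opposite arcs, so that the solutions are the vertex covers.
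\end{proof}

\section{Reducing the Primal Graph}\label{sec:primal}

This section proves the following bound, which was $O(k^3)$ in~\cite{SX}. Faces are counted separately in each component.

\begin{theorem}\label{thm:faces}
In polynomial time we can either decide $(D,k)$ or compute an equivalent instance with budget at most $k$ whose components are loopless, strongly connected, and have $O(k)$ directed faces in total.
\end{theorem}

\subsection{Elementary Reductions}

The first rule is from~\cite[Lemmas~3.1 and~3.2]{SX}, where it is shown to preserve the answer and planarity.

\begin{ruleenv}\label{rule:clean}
Delete any vertex with a loop and decrease $k$ by one. Delete repeated arcs with the same direction, and all arcs and vertices on no directed cycle. If a loopless vertex has a unique in-neighbor or a unique out-neighbor, contract it into that neighbor along the arc joining them. Answer NO if $k<0$, and otherwise answer YES if the graph is empty.
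\end{ruleenv}

Afterwards each component is strongly connected, and each vertex has at least two in-neighbors and at least two out-neighbors. We apply the remaining rules only in this situation.

\begin{ruleenv}\label{rule:two}
If $D-\{x,y\}$ has two acyclic weak components for some $x\ne y$, delete $x$ and $y$ and decrease $k$ by two.
\end{ruleenv}

\begin{lemma}
Reduction Rule~\ref{rule:two} preserves the answer.
\end{lemma}
\begin{proof}
An acyclic component $C$ contains a path from one of its sources to one of its sinks. The source has both $x$ and $y$ as in-neighbors, and the sink has both as out-neighbors. Hence $C\cup\{x\}$ and $C\cup\{y\}$ each contain a cycle, as in~\cite[Lemma~3.3]{SX}. A solution that omits $x$ or $y$ therefore meets both components. Every cycle meeting these components passes through $x$ or $y$, so we may replace the solution vertices in them by $x$ and $y$.
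\end{proof}

\subsection{An Exchange Rule}

For the rest of the section, let $D$ be one component and $H$ its dual. For $Z\subseteq V(D)$, call a face \emph{$Z$-covered} if in $H$ it is reachable from a face incident with $Z$ and reaches a face incident with $Z$.

\begin{lemma}\label{lem:exchange}
Let $x\in Z\subseteq V(D)$ and $U\subseteq V(D)\setminus Z$. Suppose that every $u\in U$ shares a face with $x$ and is incident only with $Z$-covered faces. Then for every solution $S$ there is a solution $S'\ni x$ with $|S'|\le|S\setminus U|+3|Z|$.
\end{lemma}
\begin{proof}
The graph $H_{S\cup Z}$ is strongly connected. For each $z\in Z\setminus\{x\}$, take a path in it from $z$ to $x$. If the path meets a hub in $U$, continue from the first such hub directly to $x$ through a common face. The new path uses at most one hub in $U$. Symmetrically, there is a path from $x$ to $z$ using at most one hub in $U$.

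Let $S'$ consist of $S\setminus U$, $Z$, and the at most $2|Z|$ hubs in $U$ on these paths. In $H_{S'}$, all of $Z$ lies in one strong component. This component contains every $Z$-covered face, and so every face incident with $U$. Any passage of $H_{S\cup Z}$ through an omitted hub can thus be replaced by a path in $H_{S'}$. Hence $H_{S'}$ is strongly connected, and $S'$ is a solution by Lemma~\ref{lem:dual}.
\end{proof}

\begin{ruleenv}\label{rule:exchange}
Let $x,Z,U$ be as in Lemma~\ref{lem:exchange}, and let $\mathcal F$ be a set of directed faces whose vertices all lie in $U\cup\{x\}$. If every subset of $U$ meeting all faces of $\mathcal F$ has at least $3|Z|$ vertices, delete $x$ and decrease $k$ by one.
\end{ruleenv}

A solution $S$ avoiding $x$ has $|S\cap U|\ge3|Z|$ in this situation. By Lemma~\ref{lem:exchange}, some minimum solution contains $x$, so the rule preserves the answer.

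\subsection{Directed Faces}

\begin{lemma}\label{lem:linear}
Suppose that Reduction Rules~\ref{rule:clean} and~\ref{rule:two} do not apply, and let $X$ be a solution of $D$. In polynomial time we can either find an application of Reduction Rule~\ref{rule:exchange} or conclude that $F_D\le528|X|$.
\end{lemma}
\begin{proof}
\proofstep{Labeling the faces.}
We give each face $g$ two labels $\alpha(g),\beta(g)\in X$. If $g$ is incident with $X$, let both be one incident vertex of $X$. Otherwise $g$ is not directed, so it has an out-neighbor and an in-neighbor in $H$. Copy $\alpha(g)$ from the former and $\beta(g)$ from the latter. This is well defined because $H$ is acyclic. The face $g$ reaches a face incident with $\alpha(g)$ and is reachable from a face incident with $\beta(g)$. For a vertex $v\notin X$, let $\alpha(v)$ and $\beta(v)$ be the sets of labels of its incident faces.

The graph formed by the vertex--face incidences and the arcs of $H$ is planar, and each set $\{x\}\cup\alpha^{-1}(x)$ is connected in it. Contracting these sets shows that the bipartite graph joining each $v\notin X$ to the members of $\alpha(v)$ is planar. If $t$ vertices have $|\alpha(v)|\ge3$, then $3t\le2(t+|X|)$, so $t\le2|X|$. The sets $\alpha(v)$ of size two are the edges of a simple planar graph on $X$, so at most $3|X|$ distinct pairs occur. The same holds for $\beta$. Let $X_1$ consist of $X$ and all $v$ with $|\alpha(v)|\ge3$ or $|\beta(v)|\ge3$. Then $|X_1|\le5|X|$.

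\proofstep{Hitting every directed face twice.}
For $x\in X$, let $\mathcal F_x$ be the set of directed faces whose only vertex in $X_1$ is $x$. Let $U_x$ be the set of other vertices on these faces, and put
\[
Z_x=\{x\}\cup\bigcup_{u\in U_x}\bigl(\alpha(u)\cup\beta(u)\bigr).
\]
Then $x,Z_x,U_x$ satisfy the hypotheses of Lemma~\ref{lem:exchange}. For $u\in U_x$, both $\alpha(u)$ and $\beta(u)$ contain $x$ and have size at most two. So for each $y\in Z_x\setminus\{x\}$, the pair $\{x,y\}$ is among the at most $6|X|$ pairs above. Hence $\sum_x|Z_x|\le13|X|$.

Since $D$ is loopless, $U_x$ meets every face of $\mathcal F_x$. Compute a smallest subset $T_x\subseteq U_x$ that does so. This takes polynomial time by dynamic programming, because the incidence graph of $\mathcal F_x$ and $U_x\cup\{x\}$ is planar of radius at most two and so has bounded treewidth~\cite{RS}. If $|T_x|\ge3|Z_x|$ for some $x$, Reduction Rule~\ref{rule:exchange} applies. Otherwise $X_2=X_1\cup\bigcup_xT_x$ has at most $44|X|$ vertices, and every directed face contains two of them.

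\proofstep{Counting.}
Inside each directed face, draw a curve joining two distinct vertices of $X_2$. This gives a loopless plane multigraph $\Gamma$ on $X_2$ with $F_D$ edges. Call a face of $\Gamma$ a \emph{digon} if it is a disc bounded by two parallel edges. If there are $\phi$ digons, then $F_D\le3|X_2|+\phi$, by Euler's formula after adding edges to make $\Gamma$ connected.

Consider a digon between $x$ and $y$. Its sides lie in different faces of $D$, so it contains part of $D$. Its boundary meets $D$ only in $x$ and $y$. It therefore contains an arc between $x$ and $y$, or a whole component of $D-\{x,y\}$. Such a component avoids $X$ and is acyclic. By Reduction Rules~\ref{rule:clean} and~\ref{rule:two}, there are at most three digons between $x$ and $y$. At most $3|X_2|$ pairs are adjacent in $\Gamma$, so $\phi\le9|X_2|$ and $F_D\le12|X_2|\le528|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
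Apply Reduction Rules~\ref{rule:clean} and~\ref{rule:two} exhaustively. Compute a solution $X$ of size at most three times the optimum~\cite{GW,BY}, and answer NO if $|X|>3k$. Apply Lemma~\ref{lem:linear} to each component and its part of $X$. If this yields an application of Reduction Rule~\ref{rule:exchange}, perform it and start again. Every rule shrinks the graph, so the process takes polynomial time. At the end there are at most $528|X|=O(k)$ directed faces.
\end{proof}

\section{Compression to Terminal Distances}\label{sec:terminal}

Let $D$ be a component of the reduced instance, $H$ its dual, and $\Sigma$ its set of special vertices. We show that $\tau(D)$ is determined by the distances between $O(F_D)$ faces.

The \emph{corners} of a vertex $v$ are the faces at its switching angles. Denote their set by $C(v)$. The closed dual walk around $v$ splits at these angles into $\sigma(v)$ directed paths. So if the corners of $v$ are made mutually reachable, then so are all faces incident with $v$. For an ordinary vertex, both paths run from a corner $v^-$ to a corner $v^+$, and the single arc $v^+\to v^-$ has this effect. This observation is~\cite[Lemma~4.2]{SX}.

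The set $W$ of \emph{terminals} consists of the directed faces and the corners of the special vertices. By~\eqref{eq:count}, $|W|+|\Sigma|\le6F_D$.

For later use we allow a set $E$ of arcs of $D$ to be deleted for free. All notions above still refer to $D$. Give every arc of $H^E_\emptyset$ length zero, and add the arc $v^+\to v^-$ with length one for each ordinary vertex $v$. Let $d^E$ be the resulting distance function on faces, with values in $\mathbb N\cup\{\infty\}$, and write $d=d^\emptyset$.

A \emph{plan} is a pair $(Y,Q)$ with $Y\subseteq\Sigma$ and $Q\subseteq W\times W$ such that the following digraph on $W\cup Y$ is strongly connected. Its arcs are the pairs in $Q$ and the \emph{corner arcs}, which join each $y\in Y$ in both directions to each face of $C(y)$.

\begin{theorem}\label{thm:closure}
For every arc set $E$,
\[
\tau(D-E)=\min\Bigl\{\,|Y|+\sum_{(a,b)\in Q}d^E(a,b)\ :\ (Y,Q)\text{ is a plan}\Bigr\}.
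\]
\end{theorem}
\begin{proof}
Since $H$ is acyclic and its sources and sinks are terminals, every face is reachable in $H$ from a terminal and reaches a terminal.

\proofstep{From a plan to a solution.}
Take a plan of finite cost and a shortest path for each pair in $Q$. Let $S$ consist of $Y$ and the ordinary vertices whose arcs these paths use. Then $|S|$ is at most the cost of the plan. All terminals are mutually reachable in $H_S^E$, and hence so are all faces and hubs. By Lemma~\ref{lem:dual}, $S$ is a solution of $D-E$.

\proofstep{From a solution to a plan.}
Let $S$ be a solution of $D-E$ and put $Y=S\cap\Sigma$. Form a digraph $K$ on the faces and $Y$ from the arcs of $H^E_\emptyset$, the arcs $v^+\to v^-$ for $v\in S\setminus Y$, and the corner arcs of $Y$. It is strongly connected by Lemma~\ref{lem:dual} and the observation on corners. Give each arc $f\to g$ between faces the \emph{price} $d^E(f,g)$. The total price is at most $|S\setminus Y|$. We remove the nonterminal faces one at a time, preserving strong connectivity and not raising the total price. What remains is a plan of cost at most $|S|$.

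The removal is a splitting-off step of the kind used in connectivity augmentation~\cite{Frank}. Let $u$ be a nonterminal face of $K$, and discard any loops at it. No corner arc is incident with $u$. Choose terminals $a,b$ with $d^E(a,u)=d^E(u,b)=0$, and a simple path $P$ from $b$ to $a$ in $K$. Make the following changes.
\begin{enumerate}[label=(\roman*)]
\item If $P$ contains $p\to u\to q$, replace these two arcs by $p\to q$.
\item Replace every other arc $p\to u$ by $p\to b$, and every other arc $u\to q$ by $a\to q$.
\item Add the arc $a\to b$, which has price zero, and delete $u$.
\end{enumerate}
By the triangle inequality, the total price does not increase. The new arc $a\to b$ and the remainder of $P$ put $a$, $b$, and all surviving vertices of $P$ in one strong component. Every former in-neighbor of $u$ reaches this component, and every former out-neighbor is reachable from it. So every passage through $u$ can be rerouted, and the new digraph is strongly connected.
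\end{proof}

Distances above $k$ may all be recorded as $k+1$. Theorems~\ref{thm:faces} and~\ref{thm:closure} therefore already compress PDFVS to $O(k^2\log k)$ bits.

\section{Returning to Vertex Deletion}\label{sec:return}

Planarizing an arbitrary formula for the distance table would square its size. We avoid this by giving the formula the shape of the table.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:faces}, and let $k$ be the remaining budget. We may assume $k\ge2$, since smaller budgets can be decided directly. Number the terminals and special vertices of all components as $1,\dots,m$, and call them \emph{nodes}. Here $m=O(k)$, as Theorem~\ref{thm:faces} bounds the directed faces in terms of the remaining budget. Choose one terminal in each component as its root. Define $c(u,v)=\min\{d(u,v),k+1\}$ for terminals in the same component. Put $c(u,v)=0$ if one of $u,v$ is a special vertex and the other is one of its corners. In all other cases put $c(u,v)=k+1$.

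\proofstep{The constraints.}
Each node $u$ has a selection bit $s_u$ and two labels $x_u,y_u$ of $\lceil\log_2m\rceil$ bits. Each ordered pair has a bit $q_{uv}$. We require the following.
\begin{enumerate}[label=(\alph*)]
\item Every terminal has $s_u=1$, and $q_{uv}=1$ implies $s_u=s_v=1$.
\item For every nonroot node $u$ with $s_u=1$, there is a node $v$ with $q_{uv}=1$ and $x_v<x_u$, and there is a node $v'$ with $q_{v'u}=1$ and $y_{v'}<y_u$.
\item $\sum_{u\text{ special}}s_u+\sum_{u,v}c(u,v)\,q_{uv}\le k$.
\end{enumerate}
Plans for the components with total cost at most $k$ satisfy these constraints. For the labels, use the numbers of arcs on shortest paths to and from the root. Conversely, (c) forbids pairs of cost $k+1$, so every chosen pair is a pair of terminals in one component or a corner arc. Following decreasing labels shows that every selected node reaches its root and is reachable from it. This gives plans of total cost at most $k$. By Theorem~\ref{thm:closure}, the constraints are satisfiable exactly for YES-instances.

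\proofstep{The layout.}
Take an $m\times m$ array of unit squares. Cell $(u,v)$ holds $q_{uv}$, a row copy of $(s_u,x_u,y_u)$, and a column copy of $(s_v,x_v,y_v)$. Row copies agree in horizontally adjacent cells, column copies agree in vertically adjacent cells, and the two copies agree in each diagonal cell. Then (a) can be checked within the cells.

For (b), each cell holds two flags. The first says whether the first requirement on $u$ has a witness in this cell or earlier in its row. The second does the same for the second requirement on $v$ and its column. The final flags are checked at the ends of the rows and columns.

For (c), traverse the rows alternately from left to right and from right to left. Each cell holds the running total, which must be at most $k$. Cell $(u,v)$ adds $c(u,v)q_{uv}$, and the diagonal cell of a special vertex also adds $s_u$.

The conditions at a cell involve only that cell and its neighbors, and a circuit with $O(\log k)$ gates checks them. With one new variable per gate, they become $O(\log k)$ clauses of size at most three. Place each variable and clause in its cell, in general position, and draw the incidence edges straight. Each cell is met by $O(\log k)$ edges. The formula thus has $O(k^2\log k)$ literal occurrences and $O(k^2\log^2k)$ crossings. Lemma~\ref{lem:formula} gives the required instance $(K,\kappa)$.
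\end{proof}

\section{Preserving the Budget}\label{sec:proper}

We treat each component $D$ of the instance from Theorem~\ref{thm:faces} separately. We replace it by a planar digraph with $O(F_D^3k^2)$ vertices and arcs and the same value of $\min\{\tau,k+1\}$. Summing over the components proves Theorem~\ref{thm:proper}.

\subsection{Deleting Arcs}

For a terminal $a$ and a face $f$, put $\pi_a(f)=\min\{d(a,f),k+1\}$. Let $E$ be the set of arcs of $D$ whose two sides have the same value of $\pi_a$ for every $a\in W$. Put $n=|W|(k+1)$.

\begin{lemma}\label{lem:delete}
We have $\min\{\tau(D-E),k+1\}=\min\{\tau(D),k+1\}$. Every directed path of $H$ crosses at most $n$ arcs of $D-E$.
\end{lemma}
\begin{proof}
Along each arc used to define $d^E$, the function $\pi_a$ increases by at most the length of the arc. Thus $\pi_a(b)\le d^E(a,b)\le d(a,b)$, and $d^E$ and $d$ agree on terminals after truncation at $k+1$. The first claim follows from Theorem~\ref{thm:closure}. Along a directed path of $H$, every $\pi_a$ is nonincreasing. At least one of them drops whenever the path crosses an arc outside $E$. This proves the second claim.
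\end{proof}

\subsection{Rectangles}

A \emph{rectangle} is a face that is an open disc and whose boundary walk consists of two directed paths with the same start and the same end.

\begin{lemma}\label{lem:rect}
We can compute a union $K$ of at most $5F_D$ directed paths of $H$ with the following property. Each face of $K$ is either the face of $H$ corresponding to a special vertex, or a rectangle inside which $D$ has only ordinary vertices and no directed cycle.
\end{lemma}
\begin{proof}
At each vertex $f$ of $H$ with $\sigma(f)\ne2$, choose one arc from each maximal run of consecutive incoming or outgoing arcs. A source or sink has one run. For each special vertex $y$, choose the $\sigma(y)$ directed paths bounding its dual face. Extend every chosen arc and path to a path from a source to a sink, and let $K$ be the union. By~\eqref{eq:count}, there are at most $5F_D$ paths.

Every vertex of $K$ has the same value of $\sigma$ in $K$ as in $H$. Moreover, $K$ has all vertices and faces of $H$ that contribute a nonzero term to~\eqref{eq:euler}. Compare~\eqref{eq:euler} for $H$ and $K$. If $K$ has $c$ components, the terms of its nonspecial faces sum to $c-1\ge0$. Since $K$ is acyclic, each boundary walk changes direction at least twice, so each of these terms is at most zero. Hence $c=1$ and every nonspecial face is a rectangle.

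Special vertices lie in their own faces of $K$. A directed cycle of $D$ gives a directed cut of $H$, so it separates a source of $H$ from a sink. The connected graph $K$ contains both, so the cycle cannot lie inside a face of $K$.
\end{proof}

A \emph{network} is an acyclic digraph drawn in a disc, with $p$ sources called \emph{inputs} and $q$ sinks called \emph{outputs} on the boundary, such that the inputs are consecutive. A set $R$ of inputs is \emph{linked} to an equally large set $R'$ of outputs if there are $|R|$ vertex-disjoint paths from $R$ to $R'$. By planarity, the pairing realized by such paths depends only on $R$ and $R'$. We need the following known result.

\begin{theorem}[\cite{Postnikov,Oh,AF}]\label{thm:le}
Given a network, we can compute in polynomial time a network with the same inputs and outputs on the boundary, the same linked pairs, and at most $pq$ further vertices. All its vertices have outdegree at most two and $\sigma\le2$.
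\end{theorem}

In the terminology of these references, the sets $(\text{inputs}\setminus R)\cup R'$ for linked pairs are the bases of a positroid. The new network is its Le-graph, whose inner vertices are cells of a $p\times q$ array; see~\cite[Theorem~6.5]{Postnikov} and~\cite{Oh}. The Grassmann necklace of the positroid is found by the greedy algorithm, using maximum flows to test independence. Then~\cite[Algorithm~2]{AF} converts it into the Le-diagram.

\subsection{Replacing the Rectangles}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Subdivide each arc of $D-E$ that crosses $K$ twice, once on either side of the crossing. This does not change $\tau$. Call the result $D_1$. Arcs enter a rectangle through one boundary path and leave through the other. So the part of $D_1$ in each rectangle is a network whose inputs and outputs are the subdivision vertices. Replace each of these networks using Theorem~\ref{thm:le}, and call the resulting plane digraph $D_2$.

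\proofstep{Size.}
By Lemma~\ref{lem:delete}, each network has at most $n$ outputs, and there are at most $10F_Dn$ subdivision vertices in total. Hence $D_2$ has $O(F_Dn^2)=O(F_D^3k^2)$ vertices and arcs.

\proofstep{Equivalence.}
For $Y\subseteq\Sigma$, let $\nu_i(Y)$ be the maximum number of directed cycles in $D_i-Y$ that are pairwise disjoint outside $\Sigma$. We claim that
\[
\tau(D_i)=\min_{Y\subseteq\Sigma}\bigl(|Y|+\nu_i(Y)\bigr)\qquad(i=1,2).
\]
The planar Lucchesi--Younger theorem~\cite{LY} says that, for integer arc weights, the minimum weight of an arc set meeting all directed cycles equals the maximum number of directed cycles using each arc at most as often as its weight. Every vertex of $D_i$ outside $\Sigma$ has $\sigma\le2$. As in~\cite{BCX}, we can split it into an arc of weight one without losing planarity. Give all other arcs weight $|V(D_i)|+1$. Every cycle has a vertex outside $\Sigma$. So $\nu_i(Y)$ is the minimum number of vertices outside $\Sigma$ meeting all cycles of $D_i-Y$, which proves the claim.

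A family of cycles counted by $\nu_1(Y)$ meets each network in vertex-disjoint paths from inputs to outputs. The new network has disjoint paths with the same ends and the same pairing. Substituting them gives equally many cycles in $D_2-Y$, again disjoint outside $\Sigma$. The converse holds in the same way. Thus $\nu_1=\nu_2$ and $\tau(D_2)=\tau(D-E)$. Lemma~\ref{lem:delete} completes the proof.
\end{proof}

\section{A Superlinear Lower Bound}\label{sec:lower}

We first show that a modest ability to exclude satisfiability patterns implies $\collapse$. We then store a table in a weighted grid, turn the grid into a PDFVS instance, and derive this ability from a small compression.

\subsection{Excluding One Pattern}

Put $\chi(\varphi)=1$ if the string $\varphi$ encodes a satisfiable $3$-CNF formula, and $\chi(\varphi)=0$ otherwise. The next lemma adapts the argument of~\cite{ABG,Ogihara} to nondeterministic algorithms.

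\begin{lemma}\label{lem:compare}
Suppose there are a polynomial $h=h(n)$ and a nondeterministic polynomial-time algorithm with the following property for all large $n$. Given $\varphi_1,\dots,\varphi_h\in\{0,1\}^n$, it outputs a vector in $\{0,1\}^h$ on at least one branch, and it never outputs $(\chi(\varphi_1),\dots,\chi(\varphi_h))$. Then $\collapse$.
\end{lemma}
\begin{proof}
Fix $n$. For $0\le j\le h$, a \emph{$j$-advice} consists of sets $S_{j+1},\dots,S_h\subseteq\{0,1\}^n$, each of size at most $3nh$, with the values of $\chi$ on them. It \emph{excludes} $z\in\{0,1\}^j$ for $(\varphi_1,\dots,\varphi_j)$ if, for some choice of $\varphi_i\in S_i$ with $i>j$, the algorithm can output $(z,\chi(\varphi_{j+1}),\dots,\chi(\varphi_h))$. Exclusion has polynomial-size certificates, and the true vector is never excluded. Call the advice \emph{total} if it excludes some vector for every $j$-tuple. The empty $h$-advice is total, and no $0$-advice is. Fix a total $j$-advice with $j\ge1$ as small as possible.

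Call $\varphi$ \emph{bad} for a $(j-1)$-tuple $\bar\psi$ if some vector excluded for $(\bar\psi,\varphi)$ has last bit $\chi(\varphi)$. For every distribution on $\{0,1\}^n$, there is a tuple whose bad strings have probability less than $1/4$. Otherwise, since $2^{nh}(3/4)^{3nh}<1$, some sample of $3nh$ strings would contain a bad string for every tuple. Taking this sample as $S_j$ would give a total $(j-1)$-advice.

By the minimax theorem, there is a distribution on tuples under which each string is bad with probability at most $1/4$. Draw $9n$ tuples from it. By Hoeffding's inequality, a fixed string is bad for at least half of them with probability at most $e^{-9n/8}<2^{-n}$. So there are tuples $\bar\psi_1,\dots,\bar\psi_{9n}$ such that every string is bad for fewer than half of them.

Supply these tuples and the $j$-advice as nonuniform advice. On input $\varphi$, guess and certify an excluded vector for each $(\bar\psi_i,\varphi)$. Some branch succeeds, because the advice is total. On every successful branch, the majority of the last bits is $1-\chi(\varphi)$. Hence unsatisfiability is in $\mathrm{NP}/\mathrm{poly}$.
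\end{proof}

\subsection{A Grid Storing a Table}

Fix an even integer $\ell\ge4$, and put $I=\ell(\ell+1)$, $J=3\ell^2$, and $\Lambda=8\ell$. A \emph{table} is a subset $T$ of
\[
\Xi=\{(x,y,r)\in\mathbb Z^3:\ 1\le x\le\ell,\ \ \ell^2<y\le2\ell^2,\ \ 1\le r\le\ell-3,\ \ r\text{ odd}\}.
\]
Note that $|\Xi|=\ell^3(\ell/2-1)\ge\ell^4/4$.

The weighted digraph $G_T$ has a vertex $t$ and vertices $(i,j)$ for columns $0\le i\le I$ and rows $0\le j\le J$. Put $s=(0,0)$. \emph{Step} $i$ leads from column $i-1$ to column $i$. Writing $i=b\ell+p$ with $0\le b\le\ell$ and $1\le p\le\ell$, we say that it has \emph{block} $b$ and \emph{phase} $p=p(i)$. The arcs are as follows, whenever both ends exist.
\begin{center}
\begin{tabular}{lll}
\toprule
type & arc & weight\\
\midrule
flat & $(i-1,j)\to(i,j)$ & $\Lambda$\\
rising & $(i-1,j)\to(i,j+1)$ & $\Lambda+2p(i)$\\
side, for $i\in\{0,I\}$ & $(i,j)\to(i,j+1)$ & $2\ell$\\
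final & $(I,J)\to t$ & $2\ell J$\\
shortcut, for $(x,y,r)\in T$ & $(x\ell+r-1,\,y+r-1)\to(x\ell+r+1,\,y+r)$ & $2\Lambda+2r-1$\\
\bottomrule
\end{tabular}
\end{center}
Each shortcut is a diagonal of its own quadrilateral face formed by flat and rising arcs. So $G_T$ is plane and acyclic, with unique source $s$ and unique sink $t$. By~\eqref{eq:euler}, all its faces are rectangles.

Call the flat arcs of phase $\ell$ \emph{gates}. We equip each gate with two \emph{switches}. Each side arc and the final arc gets as many switches as its weight. There are $h=O(\ell^3)$ switches, and they do not depend on $T$. Opening a switch lowers the weight of its arc by one.

A \emph{route} is a path in the underlying undirected graph. It pays the current weight for each arc traversed forwards and nothing for an arc traversed backwards. Let $\dist(T,Z)$ be the minimum cost of a route from $s$ to $t$ when $Z$ is the set of open switches. Put
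\[
B=\Lambda I+2\ell J-2(\ell+1)-1=O(\ell^3).
\]

\begin{lemma}\label{lem:probe}
For each $\xi\in\Xi$ we can compute in time polynomial in $\ell$ a set $Z_\xi$ of switches such that, for every table $T$,
\[
\dist(T,Z_\xi)=B+1-[\xi\in T].
\]
Here $[\xi\in T]$ is $1$ if $\xi\in T$ and $0$ otherwise.
\end{lemma}
\begin{proof}
\proofstep{Setting the switches.}
Let $\xi=(x,y,r)$. Define rows $y_{-1},y_0,\dots,y_\ell$ by $y_{x-1}=y$, $y_x=y+r$, and $y_b-y_{b-1}=r-1$ for $b\ne x$. All of them lie between $0$ and $J$. For each block $b$, open both switches of its gate in row $y_b$, and call this gate \emph{open}. Set the weight of every side arc to $2r$. Set the weight of the final arc to $2\ell J-\theta$, where $\theta=2rJ-(\ell+1)r(r-1)$ lies between $0$ and $2\ell J$.

\proofstep{Excesses.}
Define
\[
\pi(i,j)=\Lambda i+2rj-2\sum_{i'=1}^{i}\max\{0,r-p(i')\}.
\]
Then $\pi(s)=0$ and $\pi(I,J)=\Lambda I+\theta$. The \emph{excess} of a move from $u$ to $v$ is its cost minus $\pi(v)-\pi(u)$. The cost of a route from $s$ to $t$ is $\Lambda I+2\ell J$ plus the total excess of its part from $s$ to $(I,J)$. We must show that the minimum excess is $-2(\ell+1)-[\xi\in T]$. Direct calculation gives the following excesses.
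\begin{itemize}
\item A forward flat arc of phase $p$ has excess $2\max\{0,r-p\}$, except that an open gate has excess $-2$.
\item A forward rising arc of phase $p$ has excess $2\max\{0,p-r\}$.
\item A forward shortcut for $(x',y',r')$ has excess $-1$ if $r'=r$. Its excess is $2(r'-r)-1$ if $r'>r$, and $2(r-r')-3$ if $r'<r$. These two values are positive because $r$ and $r'$ are odd.
\item A side arc has excess $0$ forwards and $2r$ backwards.
\item A backward flat arc, rising arc, or shortcut has excess at least $\Lambda-2\ell=6\ell$.
\end{itemize}

\proofstep{A good route.}
Follow the left side to row $y_{-1}$. In each block $b$, rise during the first $y_b-y_{b-1}$ phases and then stay flat. Finish along the right side. This route uses all $\ell+1$ open gates, and its other arcs have excess zero. If $\xi\in T$, its two arcs of phases $r$ and $r+1$ in block $x$ can be replaced by the shortcut for $\xi$. The excess is then $-2(\ell+1)-[\xi\in T]$.

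\proofstep{Backward moves do not help.}
Suppose a route traverses $\beta\ge1$ nonside arcs backwards. It crosses each step forwards once more than backwards, and each arc spans at most one step of phase $r$. So it uses at most $\ell+1+\beta$ shortcuts of excess $-1$. Its excess is at least
\[
6\ell\beta-(\ell+1+\beta)-2(\ell+1)>0.
\]
An optimal route therefore crosses every step exactly once.

\proofstep{No forward route is better.}
For such a route, let the \emph{score} of a block be the excess of its flat arcs, rising arcs, and shortcuts in that block, ignoring the $-2$ of an open gate. Each score is at least $-1$, and block $0$ has nonnegative score. If block $b$ has score $-1$, the route uses a shortcut there and all other contributions are zero. It thus rises in the phases before $r$ and stays flat after the shortcut. So it enters the block in some row $y'$ and leaves it in row $y'+r$, with $(b,y',r)\in T$. If it also uses the open gates of blocks $b-1$ and $b$, then $y'=y_{b-1}$ and $y'+r=y_b$. This forces $b=x$ and $\xi\in T$.

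If the route misses $g$ open gates, at most $2g$ blocks $b\ge1$ miss one of these two gates. Its excess is therefore at least
\[
-2(\ell+1-g)-2g-[\xi\in T]=-2(\ell+1)-[\xi\in T].\qedhere
\]
\end{proof}

\subsection{From the Grid to Vertex Deletion}

We turn $G_T$, with all switches closed, into a plane digraph $D_T$. Across each arc of weight $w$, draw $w$ parallel \emph{wires} from the face on its right to the face on its left. A wire is a directed path of length two. Identify the switches of the arc with the middle vertices of distinct wires.

In each face of $G_T$, wires enter across one boundary path and leave across the other. Number the entering wires $1,\dots,p$ and the leaving wires $1,\dots,q$ in the direction of these paths. Inside the face, place a grid on $\{1,\dots,p\}\times\{1,\dots,q\}$ with arcs $(a,b)\to(a,b-1)$ and $(a,b)\to(a+1,b)$. Entering wire $a$ ends at $(a,q)$, and leaving wire $b$ starts at $(p,b)$. The digraph $D_T$ is planar and has size polynomial in $\ell$.

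The \emph{hook} from wire $a$ to wire $b$ is the grid path that runs straight from $(a,q)$ to $(a,b)$ and then straight to $(p,b)$. The hooks for $(a,b)$ and $(a',b')$ are disjoint whenever $a<a'$ and $b<b'$.

\begin{lemma}\label{lem:realize}
For every set $Z$ of switches, $\tau(D_T-Z)=\dist(T,Z)$.
\end{lemma}
\begin{proof}
Take an optimal route, and delete the remaining middle vertices on all arcs that it traverses forwards. This deletes $\dist(T,Z)$ vertices. The grids are acyclic, so a surviving cycle would give a closed directed walk in the dual of $G_T$. There would then be a directed cut of $G_T$ in which every arc has a surviving wire. The shore with no entering arc contains $s$ but not $t$, so the route traverses an arc of the cut forwards. This is a contradiction.

Conversely, let $\delta(v)$ be the minimum cost of a route from $s$ to $v$. For each arc $u\to v$, the difference $\delta(v)-\delta(u)$ is nonnegative and at most the number of its wires avoiding $Z$. Choose that many such wires and label them $\delta(u)+1,\dots,\delta(v)$ in order along the arc. The two boundary paths of a face have the same ends, so they carry the same labels in increasing order. Join equally labeled wires by hooks. This gives vertex-disjoint cycles in $D_T-Z$, each with a single label. Every label $1,\dots,\delta(t)$ occurs along a directed path from $s$ to $t$. Hence $\tau(D_T-Z)\ge\delta(t)$.
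\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A planar instance with $N$ vertices can be encoded in $O(N\log N)$ bits after removing repeated arcs and capping the budget at $N$. So it suffices to consider a compression to $O(k^{4/3-\varepsilon})$ bits, with $\varepsilon<1/3$. Let $\ell$ be a polynomial in $n$, to be fixed below, and let $h$ be the number of switches.

\proofstep{Letting formulas operate the switches.}
Take strings $\varphi_1,\dots,\varphi_h\in\{0,1\}^n$. For each $i$, construct a $3$-CNF formula with a variable $u$ that is always satisfiable with $u$ false, and is satisfiable with $u$ true exactly when $\chi(\varphi_i)=1$. Lemma~\ref{lem:formula} turns it into a planar digraph $K_i$ with a known value $\tau(K_i)=\kappa_i\le n^{O(1)}$ and a vertex $t_i$. Some minimum solution contains $t_i$ if and only if $\chi(\varphi_i)=1$.

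Obtain the planar digraph $D_T^*$ from $D_T$ and the $K_i$ by identifying $t_i$ with the $i$th switch. Let $Z$ be the set of switches with $\chi(\varphi_i)=1$. We claim that
\begin{equation}\label{eq:sum}
\tau(D_T^*)=\sum_i\kappa_i+\tau(D_T-Z).
\end{equation}
Every cycle lies in $D_T$ or in one $K_i$. For the upper bound, take a minimum solution of $D_T-Z$ and of each $K_i$, choosing the latter to contain $t_i$ when $t_i\in Z$. For the lower bound, a solution $S$ has at least $\kappa_i$ vertices in $K_i$, and at least $\kappa_i+1$ if $t_i\in S\setminus Z$. So it has at least $\sum_i\kappa_i$ vertices outside $D_T-Z$, and its vertices in $D_T-Z$ form a solution of that graph.

Put $k=B+\sum_i\kappa_i$. By~\eqref{eq:sum} and Lemma~\ref{lem:realize}, $(D_T^*,k)$ is a YES-instance exactly when $\dist(T,Z)\le B$. Moreover, $k\le\ell^3n^c$ for an absolute constant $c$ and all large $n$.

\proofstep{Two tables with the same compression.}
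Choose $\ell=2n^e$ for an integer $e>c/\varepsilon$. For large $n$, the compression of $(D_T^*,k)$ has length
\[
O\bigl(\ell^{4-3\varepsilon}n^{4c/3}\bigr)<\ell^4/4\le|\Xi|.
\]
There are $2^{|\Xi|}$ tables, so two of them give the same string.

Consider the following nondeterministic algorithm. It guesses distinct tables $T,T'$ and checks that $(D_T^*,k)$ and $(D_{T'}^*,k)$ have the same compression. It then picks an element $\xi$ lying in exactly one of them and outputs the indicator vector of $Z_\xi$. It runs in time polynomial in $n$, and some branch produces an output. If $Z_\xi$ were equal to $Z$, Lemma~\ref{lem:probe} would give the two instances different answers, although their compressions are equal. So the output is never $(\chi(\varphi_1),\dots,\chi(\varphi_h))$, and Lemma~\ref{lem:compare} gives $\collapse$.
\end{proof}

\section{Conclusion}

PDFVS has a kernel of size $O(k^2\log^2k)$ and a budget-preserving kernel of size $O(k^5)$. Unless $\collapse$, it has no kernel of size $O(k^{4/3-\varepsilon})$.

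\paragraph{The remaining gap.}
We have not found the optimal exponent. Our kernel records every terminal distance separately and makes no use of planarity after the terminals are chosen. Our lower bound stores about one bit per incidence among $\ell^3$ points and $\ell^3$ lines, a count that the Szemer\'edi--Trotter theorem shows to be extremal. This suggests that $4/3$ may be the right exponent for compression, but we have no proof.

\paragraph{Other problems.}
Lemma~\ref{lem:compare} is not specific to feedback sets. It yields a compression lower bound whenever a small number of formulas can address a large table inside an instance. It would be interesting to know which other planar problems allow this.

\end{document}
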